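\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{cite}
\usepackage{indentfirst}
\usepackage{amssymb,amsfonts,amsmath,amsthm,esint}
\usepackage[top=2.5cm, bottom=2.5cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}

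\title[Sharp fractional Hardy inequalities with a Besov remainder]{Sharp fractional Hardy inequalities with a~Besov remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the deficit in the sharp (weighted) fractional Hardy inequality controls all Besov seminorms $\dot B^{\sigma}_{r,p}$ with $r>p>1$ and $\sigma=s-d/p+d/r>0$. The constant is independent of the domain and has the correct order as $s\to1$. Hardy--Sobolev--Maz'ya inequalities with a Lorentz norm, as well as Hardy--Trudinger and Hardy--Morrey inequalities, follow.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns remainder terms in (weighted) fractional Hardy inequalities. Throughout, $d\geq2$, $1<p<\infty$, $0<s<1$, the set $\Omega\subsetneq\R^d$ is open and nonempty, and $\delta(x)=\dist(x,\partial\Omega)$. The inequalities in question say that the \emph{deficit}
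\begin{equation}\label{deficit}
\HH[u]=\int_\Omega\int_\Omega\frac{|u(x)-u(y)|^p}{|x-y|^{d+sp}}\,\delta(x)^{\al}\delta(y)^{\be}\,dy\,dx-\DD\int_\Omega\frac{|u(x)|^p\,\delta(x)^{\al+\be}}{m_{sp}(x)^{sp}}\,dx
\end{equation}
is nonnegative for all complex-valued $u\in C_c^1(\Omega)$. Here $\DD$ is the best constant for the half-space $\R^d_+$ and $m_{sp}$ is the pseudodistance of Loss and Sloane; both are recalled in Section~\ref{sec:constants}. One has $m_{sp}(x)=x_d$ on $\R^d_+$, and $m_{sp}\leq\delta$ on convex sets \cite{LS}. We put $a=\al+\be$ and work in any of the following three cases:
\begin{enumerate}
\item[(A)] $\Omega$ is arbitrary, $\al=\be=0$ and $sp>1$;
\item[(B)] $\Omega$ is convex, $\al,\be\geq0$ and $sp>1+a$;
\item[(C)] $\Omega=\R^d_+$ and $\al,\be,a\in(-1,sp)$.
\end{enumerate}
The inequality $\HH[u]\geq0$ was proved in \cite{LS} in case (A) and in \cite{BD,FS2,DK1} in case (C). In case (B) it is a part of our result.

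\subsection{Known remainders}
The ground state representation of Frank and Seiringer \cite{FS1,FS2} bounds the deficit from below, for $p\geq2$, by a weighted energy of $u/w$, where $w$ solves the Euler--Lagrange equation. Dyda and Kijaczko \cite{DK2} found a substitute for $1<p<2$; see also Fischer \cite{Fischer}. Such remainders lead to the Hardy--Sobolev--Maz'ya inequality
\begin{equation}\label{HSM}
\HH[u]\geq c\left(\int_\Omega|u(x)|^q\,\delta(x)^{\frac{q}{p}a}\,dx\right)^{\frac pq},\qquad q=\frac{dp}{d-sp},\quad sp<d.
\end{equation}
For $p\geq2$ it was obtained on the half-space in \cite{Sloane,DLV,DK1}, and in case (A) by Dyda and Frank \cite{DF}. For $1<p<2$ and $sp>1$ it was proved in \cite[Theorems 4 and 6]{DK2}, in case (A) and, under an extra condition on $\al$ and $\be$, in case (C).

Later, Kijaczko and Sahu \cite{KS} treated singularities on flat submanifolds for all $p>1$ and $sp\leq d$, without the extra condition and with weighted $L^r$ norms on the right. The local analogue of \eqref{HSM} on arbitrary domains is due to Frank and Loss \cite{FL} for $p\geq2$, and to Banerjee, Kijaczko and Sahu \cite{BKS} for $1<p<2$. Weighted $L^p$ remainders on the half-space are studied in \cite{KSz,DY}.

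These remainders either involve $u/w$ or are Lebesgue norms of $u$. Our aim is to show that the deficit controls the \emph{smoothness} of $u$ itself, in a scale-invariant way. An estimate in this spirit for a point singularity and $p=2$, with a lower order term, was given by Frank \cite{Frank}.

\subsection{Besov remainder for $\boldsymbol{1<p<\infty}$}
For $0<\sigma<1$, $1\leq r\leq\infty$ and $0<\theta<\infty$ the seminorm of the homogeneous Besov space $\dot B^\sigma_{r,\theta}(\R^d)$ is
\[
[U]_{\sigma,r,\theta}=\left(\int_0^\infty\left(\frac{\mu(h)}{h^\sigma}\right)^\theta\frac{dh}{h}\right)^{\frac1\theta},\qquad \mu(h)=\sup_{|y|\leq h}\|U(\cdot+y)-U\|_{L^r(\R^d)}.
\]
Given $u\in C_c^1(\Omega)$, we always write $U=\delta^{a/p}u$ and extend $U$ by zero to $\R^d$. In particular, $U=u$ in the unweighted case.

\begin{thm}[\textbf{Sharp fractional Hardy inequality with a Besov remainder}]\label{main}
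Assume \textup{(A)}, \textup{(B)} or \textup{(C)}. Let $p<r\leq\infty$ and suppose that $\sigma:=s-\frac dp+\frac dr>0$. Then
\begin{equation}\label{maineq}
(1-s)\,\HH[u]\geq c\,[U]_{\sigma,r,p}^p,\qquad u\in C_c^1(\Omega).
\end{equation}
The constant $c>0$ depends only on $d$, $p$, $r$ and $\kappa$, where $\kappa\in(0,1)$ is any number such that $\kappa\leq\sigma$ and, in cases \textup{(A)} and \textup{(B)}, $\kappa\leq sp-1-a$.
\end{thm}

Thus the Sobolev--Besov embeddings of $\dot W^{s,p}$ with $r>p$ survive the subtraction of the full Hardy term. Neither the exponents nor the factor $1-s$ can be improved.

\begin{prop}\label{optimal}
Let $\al=\be=0$ and $sp>1$.
\begin{enumerate}
\item[(i)] On $\R^d_+$, the inequality \eqref{maineq} is false for $r=p$.
\item[(ii)] On every $\Omega$, it is false with $[U]_{\sigma,r,\theta}$ in place of $[U]_{\sigma,r,p}$ if $\theta<p$.
\item[(iii)] On every $\Omega$, the factor $1-s$ cannot be replaced by one that is $o(1-s)$ as $s\to1$.
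\end{enumerate}
\end{prop}

In particular, the remainder may be taken to be a Gagliardo seminorm on all of $\R^d$.

\begin{cor}\label{gagliardo}
Under the assumptions of Theorem~\ref{main}, with $r<\infty$,
\[
(1-s)\,\HH[u]\geq c\left(\int_{\R^d}\int_{\R^d}\frac{|U(x)-U(y)|^r}{|x-y|^{d+\sigma r}}\,dy\,dx\right)^{\frac pr}.
\]
If $\Omega$ is convex, then also $(1-s)\HH[u]\geq c\,\|\delta^{-\sigma}U\|_{L^r(\Omega)}^p$. In both inequalities $c=c(d,p,r,\kappa)$.
\end{cor}

\subsection{Application: Hardy--Sobolev--Maz'ya, Hardy--Trudinger and Hardy--Morrey inequalities}
We denote by $U^*$ the nonincreasing rearrangement of $|U|$.

\begin{thm}[\textbf{Sobolev, Trudinger and Morrey inequalities for the deficit}]\label{embeddings}
Assume \textup{(A)}, \textup{(B)} or \textup{(C)}, and let $0\neq u\in C_c^1(\Omega)$.
\begin{enumerate}
\item[(i)] If $sp<d$ and $q=\frac{dp}{d-sp}$, then
\[
(1-s)\,\HH[u]\geq c\int_0^\infty\big(t^{1/q}U^*(t)\big)^p\,\frac{dt}{t}\geq c\,\|U\|_{L^q(\Omega)}^p.
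\]
\item[(ii)] If $sp=d$, then
\[
\int_{\supp u}\exp\left[c\left(\frac{|U(x)|^p}{(1-s)\HH[u]}\right)^{\frac1{p-1}}\right]dx\leq C\,|\supp u|.
\]
\item[(iii)] If $sp>d$, then
\[
(1-s)\,\HH[u]\geq c\,\sup_{x\neq y}\frac{|U(x)-U(y)|^p}{|x-y|^{sp-d}}.
\]
\end{enumerate}
The constants depend only on $d$, $p$ and a positive lower bound $\kappa$ for the following numbers: $s$; $sp-1-a$ in cases \textup{(A)} and \textup{(B)}; $|d-sp|$ in parts \textup{(i)} and \textup{(iii)}.
\end{thm}

Part (i) contains \cite[Theorems 4 and 6]{DK2} and \cite[Theorem 1.1]{DF}, with the $L^q$ norm replaced by the stronger Lorentz norm $L^{q,p}$. On the half-space the constant does not depend on $\al$ and $\be$. Case (B) gives, for convex sets, a weighted inequality of the kind proposed in \cite[Remark 8]{DK2}.

Since the constants are uniform as $s\to1$, the local inequalities follow as well.

\begin{thm}[\textbf{Local Hardy inequality with a Besov remainder}]\label{local}
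Let $\Omega$ be arbitrary and $a=0$, or let $\Omega$ be convex and $0\leq a<p-1$, or let $\Omega=\R^d_+$ and $-1<a<p$. Then Theorems~\ref{main} and~\ref{embeddings} and Corollary~\ref{gagliardo} hold for real-valued $u$ and $s=1$, with $(1-s)\HH[u]$ replaced by
\[
\HH_{\rm loc}[u]=\int_\Omega|\nabla u|^p\,\delta^a\,dx-\left|\frac{p-1-a}{p}\right|^p\int_\Omega\frac{|u|^p\,\delta^a}{m_p^p}\,dx.
\]
\end{thm}

This strengthens the inequalities for arbitrary domains from \cite{FL,BKS}. In the local setting, Hardy--Morrey inequalities go back to Filippas and Psaradakis \cite{FP}, and planar Hardy--Trudinger inequalities, with the sharp exponent, to Wang and Ye \cite{WY} and Lu and Yang \cite{LY}. To our knowledge, Theorem~\ref{main} is new even for $p=2$, and so are parts (ii) and (iii) of Theorem~\ref{embeddings} on general domains.

\begin{rem}
For $sp<1$ the Hardy inequality itself fails on bounded Lipschitz domains \cite{Dyda}, so case (A) does not extend to that range. We do not determine the best constant $c$. We also do not treat negative $\al,\be$ outside the half-space (cf.\ \cite[Theorem 4]{DK1}), nor the singular sets of higher codimension from \cite{KS,BKS}.
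\end{rem}

\begin{rem}
The reduction to lines comes from \cite{LS}. From \cite{FL,DF} we take the idea of halving each interval, and of allowing the one-dimensional estimate to contain the norm which is being estimated. The new step is Proposition~\ref{key}. It is a pointwise inequality of Haj\l asz type \cite{Hajlasz}, whose error consists of increments of $U$ on a scale $\Lambda$ times larger. In the Besov seminorm this error carries the factor $\Lambda^{-(d-1)(1/p-1/r)}$, so it can be absorbed when $d\geq2$ and $r>p$.
\end{rem}

\section{Constants}\label{sec:constants}
For $\theta>0$, $\omega\in\Sph$ and $x\in\Omega$ let
\[
S_\theta=\int_{\Sph}|\omega_d|^\theta\,d\omega=\frac{2\pi^{\frac{d-1}2}\Gamma\left(\frac{1+\theta}2\right)}{\Gamma\left(\frac{d+\theta}2\right)},\qquad d_\omega(x)=\inf\{|t|:x+t\omega\notin\Omega\}\in(0,\infty].
\]
The pseudodistance is defined by
\begin{equation}\label{m}
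m_\theta(x)^{-\theta}=\frac1{S_\theta}\int_{\Sph}d_\omega(x)^{-\theta}\,d\omega.
\end{equation}
We use the two exponents
\[
\ga=\frac{sp-1-a}{p},\qquad \ga_0=\frac{sp-1}{p}.
\]
Both lie in $(-1,1)$, and in cases (A) and (B) we have $\ga_0\geq\ga\geq\kappa/p$. The Hardy constant is
\begin{equation}\label{D}
\DD=\tfrac12S_{sp}\DD_1,\qquad \DD_1=\int_0^1\frac{(t^\al+t^\be)\,|1-t^\ga|^p}{(1-t)^{1+sp}}\,dt.
\end{equation}
In all three cases $\al,\be\in(-1,sp)$, so $\DD_1$ and both terms in \eqref{deficit} are finite.

Below, $c$ and $C$ denote positive constants which depend only on $d$, $p$, $r$ and $\kappa$. Any further dependence is shown by subscripts. Note that $s\geq\kappa$.

\section{Proofs}

We need two elementary facts, both proved in the Appendix. The first is a variant of \cite[(2.16)]{FS1}, \cite[Proposition 9]{DK2} and \cite[Lemma 3.8]{Fischer} which does not distinguish between $p<2$ and $p\geq2$. We write $t^{\langle p-1\rangle}=|t|^{p-1}\sgn t$.

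\begin{prop}\label{elementary}
Let $w_1\geq w_2>0$ and $v_1,v_2\in\mathbb C$. Then
\[
R:=|w_1v_1-w_2v_2|^p-(w_1-w_2)^{\langle p-1\rangle}\big(w_1|v_1|^p-w_2|v_2|^p\big)\geq0,
\]
and for every $\ve>0$,
\[
|v_1-v_2|\leq\ve\Big(1-\frac{w_2}{w_1}\Big)\min\{|v_1|,|v_2|\}+C_\ve\left(\frac{R}{w_1^{p-1}w_2}\right)^{\frac1p}.
\]
\end{prop}

The second fact is responsible for the factor $1-s$. For a measurable function $P\colon\R^2\to[0,\infty)$ put
\begin{equation}\label{g}
g(x)=\left((1-s)\int_\R\frac{P(x,y)}{|x-y|^{1+sp}}\,dy\right)^{\frac1p},
\end{equation}
and let $M$ be the uncentred Hardy--Littlewood maximal operator on $\R$.

\begin{lem}\label{poincare}
There are $\eta_0,C_0>0$, depending only on $p$ and $\kappa$, with $C_0\eta_0\leq1$ and with the following property. Let $F$ be continuous on a compact interval $J$ with endpoints $x$ and $y$. Suppose that $\eta,K\geq0$, $\eta|J|\leq\eta_0$ and
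\begin{equation}\label{hyp}
|F(t)-F(t')|\leq\eta|t-t'|\,|F(t)|+KP(t,t')^{1/p}\quad\text{for a.e. }(t,t')\in J^2.
\end{equation}
Then
\[
|F(x)-F(y)|\leq C_0\eta|J|\min\{|F(x)|,|F(y)|\}+C_0K|J|^s\big(Mg(x)+Mg(y)\big).
\]
If $sp\geq1+\kappa$, the last term may be replaced by $C_0K|J|^{s-1/p}\|g\|_{L^p(J)}$.
\end{lem}

We now fix $u\in C_c^1(\Omega)$ and a line that meets $\Omega$. In case (C) we assume that the line is not parallel to $\partial\Omega$. We identify it with $\R$, denote by $O$ its intersection with $\Omega$, and keep the letters $u$, $U$, $\delta$ for the restrictions. In case (A) the weights play no role, and we redefine $\delta\equiv1$. Let $\rho(x)=\dist(x,\R\setminus O)$, with $\rho\equiv\infty$ if $O=\R$.

In all cases $\delta$ is positive and concave on each component of $O$, and therefore
\begin{equation}\label{loglip}
|\delta'|\leq\delta/\rho\quad\text{a.e. in }O.
\end{equation}
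In case (C), $O$ is a half-line and $\delta/\rho$ is constant. The deficit of $u$ on the line is
\[
\HH_1=\int_O\int_O|u(x)-u(y)|^pk(x,y)\,dy\,dx-\DD_1\int_O\frac{|u|^p\delta^a}{\rho^{sp}}\,dx,
\]
where $k(x,y)=\frac12\big(\delta(x)^\al\delta(y)^\be+\delta(x)^\be\delta(y)^\al\big)|x-y|^{-1-sp}$.

By a \emph{side} we mean either one of the two halves of a bounded component of $O$, or a component which is a half-line. On a given side we use $\rho$ as the coordinate, so that the side becomes $(0,T)$ with $T\leq\infty$, and we put
\[
V(x)=x^{-\ga_0}U(x).
\]
Bounded sides occur only in cases (A) and (B), and on them $V$ is continuous on $(0,T]$.

\begin{lem}\label{groundstate}
There is a symmetric measurable function $P\colon\R^2\to[0,\infty)$ with the following properties, where $g$ is given by \eqref{g}.
\begin{enumerate}
\item[(a)] With the sum taken over all bounded sides,
\[
\|g\|_{L^p(\R)}^p+c\sum\min_{[T/2,T]}|V|^p\leq(1-s)\HH_1.
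\]
\item[(b)] Let $\ve>0$ and $L\geq2$. On every side, for $0<x<y<T$ with $y\leq Lx$,
\[
|V(x)-V(y)|\leq\ve\,\frac{y-x}{x}\min\{|V(x)|,|V(y)|\}+C_{\ve,L}\,x^{\frac1p-s}P(x,y)^{\frac1p}.
\]
\item[(c)] For almost all $(x,y)$ with $x\in O$ and $|x-y|\leq\rho(x)/2$,
\[
|U(x)-U(y)|\leq C\,\frac{|x-y|}{\rho(x)}\,|U(x)|+CP(x,y)^{\frac1p}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
If $O=\R$, then $\delta$ is constant and we take $P(x,y)=|U(x)-U(y)|^p$. Assume that $O\neq\R$ and fix a side $(0,T)$. Let
\[
w(x)=x^\ga,\qquad v(x)=u(x)/w(x),\qquad n(x)=(\delta(x)/x)^a\qquad\text{for }0<x<T,
\]
and let $w(x)=x^\ga$, $v(x)=n(x)=0$ for $x\geq T$. Then $V=n^{1/p}v$ on $(0,T)$. The function $n$ is nonincreasing by the concavity of $\delta$, and it is constant in case (C). By \eqref{loglip},
\begin{equation}\label{n}
0\leq1-\frac{n(y)}{n(x)}\leq2|a|\,\frac{y-x}{x},\qquad 0<x<y<T.
\end{equation}
Define on $(0,\infty)^2$
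\[
k_0(x,y)=\frac{x^\al y^\be+x^\be y^\al}{2|x-y|^{1+sp}},\qquad k_1(x,y)=k_0(x,y)\min\{n(x),n(y)\}.
\]
On $(0,T)^2$ we have $k\geq k_1$. Indeed, in cases (A) and (B) this follows from $\al,\be\geq0$, and in case (C) it is an equality. Let
\begin{align*}
R(x,y)&=|w(x)v(x)-w(y)v(y)|^p-(w(x)-w(y))^{\langle p-1\rangle}\big(w(x)|v(x)|^p-w(y)|v(y)|^p\big),\\
Q(x,y)&=w(x)|v(x)|^p\,(w(y)-w(x))^{\langle p-1\rangle}\,(n(x)-n(y))\,k_0(x,y),\qquad x<y.
\end{align*}
The function $R$ is symmetric, and it is nonnegative by Proposition~\ref{elementary}. Also $Q\geq0$, because either $\ga>0$ or $n$ is constant. We claim that
\begin{multline}\label{gsr}
\int_0^T\!\!\int_0^T|u(x)-u(y)|^pk_1\,dy\,dx-\DD_1\int_0^T\frac{|u|^p\delta^a}{x^{sp}}\,dx\\
=\int_0^T\!\!\int_0^TRk_1\,dy\,dx+2\int_0^T\!\!\int_x^\infty Q\,dy\,dx.
\end{multline}
To see this, we follow \cite{FS1} and first restrict all double integrals to the symmetric set where $y/x\notin[\tau,1/\tau]$, with $0<\tau<1$. They then converge absolutely, since $\al,\be\in(-1,sp)$ and $v$ is bounded and supported in a compact subset of $(0,\infty)$. By symmetry, the integral of $(|u(x)-u(y)|^p-R)k_1$ equals
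\[
2\int_0^Tw(x)|v(x)|^p\int_{y/x\notin[\tau,1/\tau]}(w(x)-w(y))^{\langle p-1\rangle}k_1(x,y)\,dy\,dx.
\]
Write $k_1=n(x)k_0-\mathbf 1_{\{y>x\}}(n(x)-n(y))k_0$. The second summand produces the term with $Q$. For the first one, substitute $y=tx$ if $y<x$ and $y=x/t$ if $y>x$. As $\ga p=sp-1-a$, this gives
\begin{multline*}
2\int_{y/x\notin[\tau,1/\tau]}(w(x)-w(y))^{\langle p-1\rangle}k_0(x,y)\,dy\\
=\frac{w(x)^{p-1}}{x^{sp-a}}\int_0^\tau\frac{(1-t^\ga)^{\langle p-1\rangle}(1-t^\ga)(t^\al+t^\be)}{(1-t)^{1+sp}}\,dt.
\end{multline*}
Since $n(x)x^a=\delta(x)^a$, we obtain \eqref{gsr} by monotone convergence as $\tau\to1$.

We now define $P$. If $x<y$ lie on the same side, in its coordinate, then
\[
P(x,y)=P(y,x)=|x-y|^{1+sp}\big(R(x,y)k_1(x,y)+Q(x,y)\big).
\]
If $x$ and $y$ lie in different halves of one bounded component, then
\[
P(x,y)=|x-y|^{1+sp}\,|u(x)-u(y)|^p\,k(x,y).
\]
For all other pairs $P=0$. Summing \eqref{gsr} over the sides, we get
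\begin{equation}\label{sum}
(1-s)\HH_1\geq\|g\|_{L^p(\R)}^p+2(1-s)\sum\int_0^T\!\!\int_T^\infty Q\,dy\,dx,
\end{equation}
with the sum over the bounded sides. Moreover, for $0<x<T$ and $x<y\leq Lx$,
\begin{equation}\label{Q}
|x-y|^{1+sp}Q(x,y)\geq c_L\,x^{sp-1}|v(x)|^p\Big(\frac{y-x}{x}\Big)^{p-1}(n(x)-n(y)).
\end{equation}
In cases (A) and (B) this follows from $\ga\geq\kappa/p$, and in case (C) both sides vanish.

(a) Let $T/2<x<T<y<2T-x$. Then $n(y)=0$, $y\leq3x$ and $T-x<y-x<2(T-x)$. Hence \eqref{Q} gives $Q(x,y)\geq c\,T^{sp-p}|V(x)|^p(T-x)^{p-2-sp}$, and
\[
\int_0^T\!\!\int_T^\infty Q\,dy\,dx\geq c\,T^{sp-p}\min_{[T/2,T]}|V|^p\int_{T/2}^T(T-x)^{p(1-s)-1}\,dx\geq\frac{c}{1-s}\min_{[T/2,T]}|V|^p.
\]
Together with \eqref{sum} this proves (a).

(b) We have
\[
|V(x)-V(y)|\leq n(y)^{1/p}|v(x)-v(y)|+\big(n(x)^{1/p}-n(y)^{1/p}\big)|v(x)|.
\]
To the first term we apply Proposition~\ref{elementary}, with $\{w_1,w_2\}=\{w(x),w(y)\}$. Here $1-w_2/w_1\leq(y-x)/x$ and $n(y)^{1/p}\min\{|v(x)|,|v(y)|\}\leq\min\{|V(x)|,|V(y)|\}$. Furthermore,
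\[
\frac{n(y)R(x,y)}{w_1^{p-1}w_2}\leq C_L\,x^{-\ga p-a}|x-y|^{1+sp}R(x,y)k_1(x,y)\leq C_L\,x^{1-sp}P(x,y).
\]
By \eqref{n} and \eqref{Q}, the $p$-th power of the second term is at most
\[
n(x)\Big(1-\frac{n(y)}{n(x)}\Big)^p|v(x)|^p\leq C(n(x)-n(y))\Big(\frac{y-x}{x}\Big)^{p-1}|v(x)|^p\leq C_L\,x^{1-sp}P(x,y).
\]

(c) The points $x$ and $y$ lie in the same component. If they lie on the same side, we write
\[
|U(x)-U(y)|\leq|x^{\ga_0}-y^{\ga_0}|\,|V(x)|+y^{\ga_0}|V(x)-V(y)|
\]
and use (b) with $\ve=1$ and $L=2$. If they lie in different halves, we write
\[
|U(x)-U(y)|\leq|\delta(x)^{a/p}-\delta(y)^{a/p}|\,|u(x)|+\delta(y)^{a/p}|u(x)-u(y)|
\]
and use $|\log(\delta(y)/\delta(x))|\leq2|x-y|/\rho(x)\leq1$, which follows from \eqref{loglip}.
\end{proof}

The next result is the core of the proof. It is essential that the constant in \eqref{keyb} does not depend on $\Lambda$.

\begin{prop}\label{key}
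Let $\Lambda\geq2$. There are nonnegative functions $G$ and $b_i$, $i\in\Z$, on $\R$ such that
\begin{gather}
\|G\|_{L^p(\R)}^p\leq C_\Lambda(1-s)\HH_1,\label{keyG}\\
\|b_i\|_{L^r(\R)}\leq C\Lambda^{-\ga_0-1/r}\,\|U(\cdot+2^{i+1}\Lambda)-U\|_{L^r(\R)},\label{keyb}
\end{gather}
and, whenever $x,y\in\R$ and $|x-y|\leq h$,
\begin{equation}\label{keyU}
|U(x)-U(y)|\leq h^s\big(G(x)+G(y)\big)+\sum_{i\in\Z}\min\{1,2^{-i}h\}\big(b_i(x)+b_i(y)\big).
\end{equation}
\end{prop}

\begin{proof}
Let $P$ and $g$ be as in Lemma~\ref{groundstate}.

\emph{Step 1.} We show that for all $x,y\in\R$,
\begin{equation}\label{step1}
|U(x)-U(y)|\leq C|x-y|^s\big(Mg(x)+Mg(y)\big)+C\sum_{z\in\{x,y\}\cap O}\min\Big\{1,\frac{|x-y|}{\rho(z)}\Big\}|U(z)|.
\end{equation}
Let $c_0\leq1/3$ be small. Suppose that $x\in O$ and $|x-y|\leq c_0\rho(x)$, and let $J$ be the interval with endpoints $x$ and $y$. For $t,t'\in J$ we have $\rho(t)\geq\frac23\rho(x)$ and $|t-t'|\leq\rho(t)/2$. By Lemma~\ref{groundstate}(c), $F=U$ satisfies \eqref{hyp} with $\eta=C/\rho(x)$ and $K=C$. We fix $c_0$ so that $\eta|J|\leq\eta_0$, and Lemma~\ref{poincare} gives \eqref{step1}. The same applies with $x$ and $y$ exchanged. In the remaining situation each $z\in\{x,y\}$ either lies outside $O$ or satisfies $|x-y|>c_0\rho(z)$. Then \eqref{step1} follows from $|U(x)-U(y)|\leq|U(x)|+|U(y)|$.

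If $O=\R$, we are done, with $G=CMg$ and $b_i=0$. Otherwise it remains to estimate $|U|$ on each side. Put $\tau=(2^{\kappa/p}-1)/8\leq1/8$ and fix $\ve$ by $3\Lambda\ve=\min\{\eta_0,\tau/C_0\}$. We shall use Lemma~\ref{groundstate}(b) with this $\ve$ and $L=3\Lambda$.

\emph{Step 2.} Let $T<\infty$ and $T/(3\Lambda)\leq x\leq T$. Let $x_0$ minimize $|V|$ on $[T/2,T]$. On the interval between $x$ and $x_0$, the function $F=V$ satisfies \eqref{hyp} with $\eta=3\Lambda\ve/T$ and $K=C_\Lambda T^{1/p-s}$. As $sp\geq1+\kappa$, the last assertion of Lemma~\ref{poincare} yields
\[
|V(x)|\leq2|V(x_0)|+C_\Lambda\|g\|_{L^p(0,T)}.
\]
Let $g_1(x)=x^{-s}|U(x)|=x^{-1/p}|V(x)|$ at such points $x$ of all bounded sides, and $g_1=0$ elsewhere. By Lemma~\ref{groundstate}(a),
\begin{equation}\label{g1}
\|g_1\|_{L^p(\R)}^p\leq C_\Lambda(1-s)\HH_1.
\end{equation}

\emph{Step 3.} Let $T\leq\infty$ and $0<x<T/(3\Lambda)$. Choose $i\in\Z$ with $2^i\leq x<2^{i+1}$ and put
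\[
y_1=\Lambda x,\qquad y_2=\Lambda x+2^{i+1}\Lambda,\qquad g_2(x)=Mg(x)+Mg(y_1)+Mg(y_2).
\]
Then $2<y_2/y_1\leq3$, so $y_1,y_2\in(0,T)$. We set $g_2=0$ at all other points of $\R$. The maps $x\mapsto y_1$ and $x\mapsto y_2$ are injective and piecewise affine with slope $\Lambda$, and they map into the same side. Hence, by the maximal theorem,
\begin{equation}\label{g2}
\|g_2\|_{L^p(\R)}\leq3\|Mg\|_{L^p(\R)}\leq C\|g\|_{L^p(\R)}.
\end{equation}
For $l=1,2$ we apply Lemma~\ref{poincare} to $F=V$ on $[x,y_l]$, with $\eta=\ve/x$ and $K=C_\Lambda x^{1/p-s}$. Writing $E_l=x^{\ga_0}(V(y_l)-V(x))$, we obtain
\begin{equation}\label{E}
U(y_l)=(y_l/x)^{\ga_0}\big(U(x)+E_l\big),\qquad |E_l|\leq\tau|U(x)|+C_\Lambda x^sg_2(x).
\end{equation}
In cases (A) and (B), the number $\zeta=(y_2/y_1)^{\ga_0}$ satisfies $1+8\tau\leq\zeta\leq3$, and
\[
\Lambda^{-\ga_0}\big(U(y_2)-U(y_1)\big)=(\zeta-1)U(x)+\zeta E_2-E_1.
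\]
Therefore $4\tau|U(x)|\leq\Lambda^{-\ga_0}|U(y_2)-U(y_1)|+C_\Lambda x^sg_2(x)$. In case (C), \eqref{E} with $l=1$ gives $|U(x)|\leq2\Lambda^{-\ga_0}|U(y_1)|+C_\Lambda x^sg_2(x)$. Here $U(y_1-2^{i+1}\Lambda)=0$, because this point is negative and $O=(0,\infty)$. Thus in all cases
\begin{equation}\label{step3}
|U(x)|\leq C_\Lambda x^sg_2(x)+C\tilde b_i(x),\qquad \tilde b_i(x)=\Lambda^{-\ga_0}\big|U(\Lambda x\pm2^{i+1}\Lambda)-U(\Lambda x)\big|,
\end{equation}
with the plus sign in (A) and (B) and the minus sign in (C).

We define $\tilde b_i$ by this formula, on each side, at the points $x<T/(3\Lambda)$ with $2^i\leq x<2^{i+1}$, and as zero elsewhere. The substitution $y=\Lambda x$ produces the factor $\Lambda^{-1/r}$ in the $L^r$ norm and maps into the same side. The sides are disjoint, and the increments of $U$ with steps $\pm2^{i+1}\Lambda$ have the same $L^r(\R)$ norm. So $\tilde b_i$ satisfies \eqref{keyb}.

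\emph{Step 4.} By Steps 2 and 3, for $z\in O$ with $2^i\leq\rho(z)<2^{i+1}$ we have
\[
|U(z)|\leq C_\Lambda\rho(z)^s\big(g_1(z)+g_2(z)\big)+C\tilde b_i(z).
\]
We insert this into \eqref{step1} and use $\min\{1,h/\rho\}\rho^s\leq h^s$. This gives \eqref{keyU} with $b_i=C\tilde b_i$ and $G=C_\Lambda(Mg+g_1+g_2)$. Finally, \eqref{keyG} follows from \eqref{g1}, \eqref{g2} and Lemma~\ref{groundstate}(a).
\end{proof}

We return to $\R^d$ and write $A_jG(x)=\fint_{B(x,2^j)}G$ for $j\in\Z$. The following lemma is a form of Jawerth's embedding \cite{Jawerth}. We include its short proof.

\begin{lem}\label{jawerth}
For $1<p<r\leq\infty$ and $G\in L^p(\R^d)$,
\[
\sum_{j\in\Z}\Big(2^{j(d/p-d/r)}\|A_jG\|_{L^r}\Big)^p\leq C\|G\|_{L^p}^p.
\]
\end{lem}

\begin{proof}
Give the point $j\in\Z$ the mass $2^{jd}$ and consider the sublinear operator $\mathcal TG(j)=2^{-jd/r}\|A_jG\|_{L^r}$. For $p_0\in\{1,r\}$, Young's inequality gives $\mathcal TG(j)\leq C2^{-jd/p_0}\|G\|_{L^{p_0}}$. Summing a geometric series, we see that $\mathcal T$ is of weak type $(p_0,p_0)$; for $p_0=\infty$ it is bounded. By the Marcinkiewicz theorem it is of strong type $(p,p)$, which is the claim.
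\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $e_j=2^{-j\sigma}\mu(2^j)$ and $N=(\sum_je_j^p)^{1/p}$. Since $\mu$ is nondecreasing, $N$ is comparable to $[U]_{\sigma,r,p}$. The function $U$ is Lipschitz and compactly supported, and $0<\sigma<1$, so $N<\infty$.

Let $\HH_1(z,\omega)$ be the deficit on the line $z+\R\omega$, understood as zero if the line misses $\Omega$. On this line $\rho=d_\omega$. Polar coordinates in $y-x$, together with \eqref{m} and \eqref{D}, give the formula of Loss and Sloane
\[
\HH[u]=\frac12\int_{\Sph}\int_{\omega^\perp}\HH_1(z,\omega)\,dz\,d\omega.
\]
Let $\Lambda=2^l$ with an integer $l\geq1$ to be chosen. We apply Proposition~\ref{key} on all lines of direction $\omega$, omitting the null set $\{\omega_d=0\}$. This gives functions $G_\omega$ and $b_{\omega,i}$ on $\R^d$, which we take to be zero on the lines missing $\Omega$. They are jointly measurable in $(\omega,x)$. Indeed, they are given by explicit formulas in terms of $u$, $\delta$ and the distances from $x$ to $\R^d\setminus\Omega$ in the directions $\pm\omega$, and these distances are lower semicontinuous.

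Let $G=\int_{\Sph}G_\omega\,d\omega$ and $b_i=\int_{\Sph}b_{\omega,i}\,d\omega$. By \eqref{keyG}, \eqref{keyb} and the theorems of Fubini and Minkowski,
\begin{equation}\label{Gb}
\|G\|_{L^p(\R^d)}^p\leq C_\Lambda(1-s)\HH[u],\qquad \|b_i\|_{L^r(\R^d)}\leq C\Lambda^{-\ga_0-1/r}\mu(2^{i+l+1}).
\end{equation}
Consider the mean oscillations
\[
o_j(x)=\fint_{B(x,2^j)}\fint_{B(x,2^j)}|U(y)-U(z)|\,dz\,dy.
\]
We estimate the integrand by \eqref{keyU} on the line through $y$ and $z$, with $h=2^{j+1}$. In the terms evaluated at $y$ we integrate in $z$, using polar coordinates centred at $y$. In the terms evaluated at $z$ we do the opposite. The result is
\[
o_j\leq C2^{js}A_jG+C\sum_{i\in\Z}\min\{1,2^{j-i}\}A_jb_i.
\]
Now $A_j$ is a contraction on $L^r$, and
\[
s-\sigma=\frac dp-\frac dr,\qquad \sigma-\ga_0-\frac1r=-\nu,\qquad\text{where }\ \nu:=(d-1)\Big(\frac1p-\frac1r\Big)>0.
\]
Hence, by \eqref{Gb},
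\[
2^{-j\sigma}\|o_j\|_{L^r}\leq C2^{j(d/p-d/r)}\|A_jG\|_{L^r}+C\Lambda^{-\nu}\sum_{i\in\Z}\min\big\{2^{(i-j)\sigma},2^{(j-i)(1-\sigma)}\big\}\,e_{i+l+1}.
\]
Since $\sigma\geq\kappa$ and $1-\sigma\geq d/p-d/r$, Lemma~\ref{jawerth} and Young's inequality for sequences yield
\begin{equation}\label{osc}
\Big(\sum_j\big(2^{-j\sigma}\|o_j\|_{L^r}\big)^p\Big)^{\frac1p}\leq C_\Lambda\big((1-s)\HH[u]\big)^{\frac1p}+C\Lambda^{-\nu}N.
\end{equation}

On the other hand, $|A_{i-1}U-A_iU|\leq2^do_i$, and so $|U-A_jU|\leq2^d\sum_{i\leq j}o_i$. Also $|A_jU(x+y)-A_jU(x)|\leq4^do_{j+1}(x)$ for $|y|\leq2^j$. Therefore
\[
e_j\leq C\sum_{i\leq j+1}2^{(i-j)\sigma}\,2^{-i\sigma}\|o_i\|_{L^r}.
\]
By Young's inequality and \eqref{osc},
\[
N\leq C_\Lambda\big((1-s)\HH[u]\big)^{1/p}+C\Lambda^{-\nu}N.
\]
We choose $l=l(d,p,r,\kappa)$ so large that $C\Lambda^{-\nu}\leq1/2$. As $N<\infty$, the last term can be absorbed, and \eqref{maineq} follows.
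\end{proof}

\begin{proof}[Proof of Corollary~\ref{gagliardo}]
The double integral equals $\int_{\R^d}\|U(\cdot+y)-U\|_{L^r}^r|y|^{-d-\sigma r}\,dy$, which is at most $C\sum_je_j^r\leq CN^r$. If $\Omega$ is convex and $x\in\Omega$, then $\R^d\setminus\Omega$ contains a half-space at distance $\delta(x)$ from $x$. So $\int_{\R^d\setminus\Omega}|x-y|^{-d-\sigma r}\,dy\geq c\,\delta(x)^{-\sigma r}$, and the second inequality follows from the first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{embeddings}]
Part (iii) is Theorem~\ref{main} with $r=\infty$, because $\sup_hh^{-\sigma}\mu(h)\leq CN$. Parts (i) and (ii) follow from classical embeddings of Besov spaces \cite{Peetre}. We repeat the argument to keep track of the constants.

Define $r<\infty$ by $\frac dp-\frac dr=\min\{\frac\kappa2,\frac d{2p}\}$. Then $\sigma\geq\kappa/2$, and $N^p\leq C(1-s)\HH[u]$ by Theorem~\ref{main}. We have $\|U-A_jU\|_{L^r}\leq\mu(2^j)$. By H\"older's inequality and the subadditivity of $\mu$,
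\[
\|A_jU-A_{j+1}U\|_{L^\infty}\leq C2^{-jd/r}\mu(2^j)=C2^{j(s-d/p)}e_j.
\]
Applying Chebyshev's inequality to $U-A_jU$, we get for all integers $j\leq j_0$
\begin{equation}\label{rearr}
U^*(2^{jd})\leq\|A_{j_0}U\|_{L^\infty}+C\sum_{i=j}^{j_0}2^{i(s-d/p)}e_i.
\end{equation}

(i) Here $s-d/p=-d/q\leq-\kappa/p$. Letting $j_0\to\infty$ gives
\[
2^{jd/q}U^*(2^{jd})\leq C\sum_{i\geq j}2^{(j-i)d/q}e_i,
\]
and the first inequality follows from Young's inequality. For the second one, note that $(t^{1/q}U^*(t))^p\leq\int_0^\infty(\tau^{1/q}U^*(\tau))^p\,d\tau/\tau$ for all $t>0$, and that $q>p$.

(ii) Let $X=\supp u$, and let $j_0$ be the least integer with $|B(0,2^{j_0})|\geq2|X|$. Since
\[
\|A_{j_0}U\|_{L^\infty}\leq|B(0,2^{j_0})|^{-1}|X|^{1-1/r}\|U\|_{L^r},
\]
we have $\|A_{j_0}U\|_{L^r(X)}\leq\frac12\|U\|_{L^r}$. Consequently $\|U\|_{L^r}\leq2\mu(2^{j_0})$ and $\|A_{j_0}U\|_{L^\infty}\leq Ce_{j_0}$. Now \eqref{rearr} and H\"older's inequality give $U^*(2^{jd})\leq C(j_0-j+1)^{1-1/p}N$ for $j\leq j_0$. Hence
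\[
\big(U^*(t)/N\big)^{\frac p{p-1}}\leq C\big(1+\log(|X|/t)\big),\qquad 0<t<|X|.
\]
It remains to multiply by a small constant, exponentiate and integrate in $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Take $\al=a$ and $\be=0$. For $s$ close to $1$ we are in case (A), (B) or (C), with $\kappa$ independent of $s$. We claim that
\begin{equation}\label{BBM}
\lim_{s\to1^-}(1-s)\HH[u]=\frac{S_p}{p}\,\HH_{\rm loc}[u].
\end{equation}
This is the computation of Bourgain, Brezis and Mironescu \cite{BBM1}. For fixed small $\eta>0$, the part of the double integral in \eqref{deficit} with $|x-y|>\eta$ stays bounded as $s\to1$. In the other part we use Taylor's formula, the identity $\int_{\Sph}|\nabla u\cdot\omega|^p\,d\omega=S_p|\nabla u|^p$ and the limit $(1-s)\int_0^\eta h^{p(1-s)-1}\,dh\to1/p$, and then let $\eta\to0$. In the same way, $(1-s)\DD_1\to\frac2p\big|\frac{p-1-a}{p}\big|^p$. Finally, $m_{sp}^{-sp}\to m_p^{-p}$ boundedly on $\supp u$. This proves \eqref{BBM}.

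Now \eqref{maineq} and Fatou's lemma give Theorem~\ref{main} for $s=1$. The proofs of Corollary~\ref{gagliardo} and Theorem~\ref{embeddings} use nothing else and remain valid.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{optimal}]
(i) As in the proof of Corollary~\ref{gagliardo}, $[u]_{s,p,p}^p$ dominates a positive multiple of $\int_{\R^d_+}|u|^px_d^{-sp}\,dx$. So \eqref{maineq} with $r=p$ would contradict the optimality of $\DD$, proved in \cite[Theorem 1.1]{FS2}.

(ii) Fix $0\neq\varphi\in C_c^1(B(0,1))$. Choose distinct powers of two $\lambda_1,\dots,\lambda_n$ and disjoint balls $B(x_j,3\lambda_j)\subset\Omega$, and let
\[
u=\sum_{j=1}^nu_j,\qquad u_j(x)=\lambda_j^{s-d/p}\varphi\Big(\frac{x-x_j}{\lambda_j}\Big).
\]
The supports are disjoint, so $|u(x)-u(y)|^p\leq2^{p-1}\sum_j|u_j(x)-u_j(y)|^p$. By scaling, $\HH[u]\leq C_{s,\varphi}\,n$. If $|y|=2\lambda_j$, then $u(\cdot+y)$ vanishes on $B(x_j,\lambda_j)$. Hence $\mu(h)\geq\|u_j\|_{L^r}=\lambda_j^\sigma\|\varphi\|_{L^r}$ for $2\lambda_j\leq h\leq4\lambda_j$, and $[u]_{\sigma,r,\theta}^p\geq c_{\theta,\varphi}\,n^{p/\theta}$. We let $n\to\infty$.

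(iii) For a fixed real-valued $u\neq0$, the limit \eqref{BBM} is finite, while $[u]_{\sigma,r,p}$ stays bounded away from zero as $s\to1$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Proposition~\ref{elementary}]
Let $t=w_2/w_1$. If $t=1$, then $R=w_1^p|v_1-v_2|^p$ and there is nothing to prove. For $t<1$ define $z$ by $v_1=tv_2+(1-t)z$, and put
\[
\Phi(\tau)=\tau|v_2|^p+(1-\tau)|z|^p-|\tau v_2+(1-\tau)z|^p,\qquad 0\leq\tau\leq1.
\]
Then $R=w_1^p(1-t)^{p-1}\Phi(t)$ and $|v_1-v_2|=(1-t)|z-v_2|$. The function $\Phi$ is concave and vanishes at $0$ and $1$, so $\Phi(t)\geq2t(1-t)\Phi(1/2)\geq0$. In particular, $R\geq0$.

If $|z-v_2|\leq\ve\min\{|v_1|,|v_2|\}$, the required inequality holds already without its last term. Otherwise, since $v_1$ lies on the segment from $v_2$ to $z$,
\[
\max\{|v_2|,|z|\}\leq\min\{|v_1|,|v_2|\}+|z-v_2|\leq(1+1/\ve)|z-v_2|.
\]
By strict convexity, the function $\frac12|\xi|^p+\frac12|\zeta|^p-|\frac{\xi+\zeta}2|^p$ has a positive minimum $c_\ve$ on the compact set $\{(\xi,\zeta)\in\mathbb C^2:|\xi-\zeta|=1,\ |\xi|,|\zeta|\leq1+1/\ve\}$. By homogeneity, $\Phi(1/2)\geq c_\ve|z-v_2|^p$. Thus
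\[
R\geq2c_\ve\,w_1^p\,t(1-t)^p|z-v_2|^p=2c_\ve\,w_1^{p-1}w_2\,|v_1-v_2|^p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{poincare}]
For an interval $I\subset J$ of length $\ell$, let $F_I=\fint_IF$ and $\osc(I)=\fint_I|F-F_I|$. We first prove an $L^1$ Poincar\'e inequality of the type found in \cite{BBM2}.

Given $0<\tau\leq\ell$, divide $I$ into $\lceil2\ell/\tau\rceil$ equal consecutive intervals $I_i$. Their length lies in $[\tau/3,\tau/2]$. Hence
\[
\osc(I)\leq\frac1\ell\sum_i\int_{I_i}|F-F_{I_i}|+\sum_i|F_{I_i}-F_{I_{i+1}}|\leq\frac{12}{\tau^2}\iint_{t,t'\in I,\ |t-t'|<\tau}|F(t)-F(t')|\,dt'\,dt.
\]
Integration against the probability measure $(2-2s)\ell^{2s-2}\tau^{1-2s}\,d\tau$ on $(0,\ell)$ gives
\[
\osc(I)\leq\frac{12(1-s)}{s}\,\ell^{2s-2}\int_I\int_I\frac{|F(t)-F(t')|}{|t-t'|^{2s}}\,dt'\,dt.
\]
We insert \eqref{hyp}. For $t\in I$ we have $\int_I|t-t'|^{1-2s}\,dt'\leq\ell^{2-2s}/(1-s)$. By H\"older's inequality, with $p'=p/(p-1)$,
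\[
\int_I\frac{P(t,t')^{1/p}}{|t-t'|^{2s}}\,dt'\leq\frac{g(t)}{(1-s)^{1/p}}\left(\int_I|t-t'|^{(1-s)p'-1}\,dt'\right)^{\frac1{p'}}\leq\frac{2\ell^{1-s}}{1-s}\,g(t).
\]
Since $s\geq\kappa$, we arrive at
\begin{equation}\label{oscI}
\osc(I)\leq C\eta|I|\fint_I|F|+CK|I|^s\fint_Ig.
\end{equation}

Let $J_i\subset J$, $i\geq0$, be the interval of length $2^{-i}|J|$ with endpoint $x$, and put $\Sigma=\sup_i\fint_{J_i}|F|<\infty$. Let $\Theta(x)=K|J|^sMg(x)$. If $sp\geq1+\kappa$, we may take $\Theta(x)=K|J|^{s-1/p}\|g\|_{L^p(J)}$ instead. With either choice $K|J_i|^s\fint_{J_i}g\leq2^{-i\kappa/p}\Theta(x)$.

We have $|F_{J_{i+1}}-F_{J_i}|\leq2\osc(J_i)$ and $F_{J_i}\to F(x)$. So \eqref{oscI} gives, for every $i\geq0$,
\begin{equation}\label{chain}
|F(x)-F_{J_i}|+\osc(J_i)\leq3\sum_{j\geq0}\osc(J_j)\leq C\eta|J|\,\Sigma+C\Theta(x).
\end{equation}
It follows that $\Sigma\leq|F(x)|+C\eta|J|\,\Sigma+C\Theta(x)$. If $\eta_0$ is small, then $\Sigma\leq2|F(x)|+C\Theta(x)$, and \eqref{chain} with $i=0$ becomes
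\[
|F(x)-F_J|\leq C\eta|J|\,|F(x)|+C\Theta(x).
\]
The same estimate holds at $y$. We add the two and use
\[
|F(x)|+|F(y)|\leq2\min\{|F(x)|,|F(y)|\}+|F(x)-F(y)|.
\]
After decreasing $\eta_0$ once more, the term $C\eta|J|\,|F(x)-F(y)|$ is absorbed by the left-hand side, and we may also assume $C_0\eta_0\leq1$.
\end{proof}

\end{document}
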